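# The tight span of an arbitrary totally split-decomposable metric space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huber, Koolen and Moulton proved that the tight span of a finite totally split-decomposable metric arises from its Buneman complex by collapsing certain 4-cubes to rhombic dodecahedra. We prove this theorem, including the description of the blocks, for every metric space whose finite subspaces are totally split-decomposable. No discreteness, separability or dimension hypothesis is needed. We also find the optimal constant comparing the tight-span and Buneman metrics in each dimension. The tight span is bi-Lipschitz to a CAT(0) space exactly when its combinatorial dimension is finite. Finally, every group acting geometrically on a totally split-decomposable graph acts geometrically on a CAT(0) cube complex.

## 1. Introduction

Let $(X,d)$ be a metric space with at least two points, and put
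$$\Delta=\{f\in\mathbb R^X: f(x)+f(y)\ge d(x,y)\text{ for all }x,y\}.$$
The *tight span* $E=E(X)=E(d)$ is the set of pointwise minimal elements of $\Delta$, with the supremum metric $\|f-g\|$. A function $f\in\Delta$ lies in $E$ if and only if
$$\inf_y\,\bigl(f(x)+f(y)-d(x,y)\bigr)=0\quad\text{for every }x. \tag{1}$$

A *halfspace* is a proper nonempty subset $A\subset X$, and $\{A,A^c\}$ is a *split*. Two splits *cross* if each side of one meets each side of the other. A family of splits is *weakly compatible* if no three of them induce $ab|ce$, $ac|be$ and $ae|bc$ on four points. A finite metric is *totally split-decomposable* (TSD) if it is a positive combination of the split metrics of a weakly compatible family [BD].

We call an arbitrary metric space TSD if all its finite subspaces are TSD. Examples include $\mathbb R$-trees, $\ell^1$-products of two $\mathbb R$-trees, the circle, convex plane curves with the Euclidean distance, and boundaries of Riemannian discs with the distance measured in the disc. The last three satisfy Kalmanson's inequalities; see [CF]. These metrics are generally not sums of split metrics, and their tight spans can be infinite-dimensional.

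### 1.1. Previous results

**Finite spaces.** Dress, Huber and Moulton mapped the Buneman complex onto the tight span [DHM1]. They treated the two-dimensional case, where the map is an isometry [DHM3], and the case without octahedral subsystems [DHM4]. The definitive result is due to Huber, Koolen and Moulton [HKM]. The blocks of the tight span correspond to the components of the crossing graph. Octahedral components give rhombic dodecahedra, and the other blocks are isomorphic to Buneman complexes. They ask about extensions to infinite spaces and about the relation to CAT(0) geometry.

**Infinite spaces.** Pavón [P, Theorem 1.1] treated integer-valued TSD metrics that satisfy Lang's local rank condition and a condition excluding octahedral subsystems. He showed that the tight span is then isomorphic to a CAT(0) cube complex. For TSD word metrics satisfying the octahedral condition, he obtained a proper action on this complex if intervals are stable, and a cocompact action if the group is hyperbolic [P, Theorem 1.2]. The structure of bipartite TSD graphs is described in [BC]. Among non-discrete spaces, particular cases were known, notably trees [D] and the circle [LMWWZ].

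### 1.2. New results

Let $\mathcal H=2^X\setminus\{\emptyset,X\}$, a locally compact space in the product topology. For finite $P,Q\subset X$ write
$$[P|Q]=\{A\in\mathcal H:P\subset A,\ Q\cap A=\emptyset\},\qquad [P]=[P|\emptyset].$$
A *Radon measure* is a locally finite Borel measure that is inner regular on all Borel sets.

**Proposition 1.** *If $X$ is TSD, there is a unique complement-invariant Radon measure $\mu$ on $\mathcal H$ whose support $\Sigma$ is weakly compatible and which satisfies $\mu[x|y]=d(x,y)$.*

From now on $X$ is TSD. Let $H$ be the convex set of Borel functions $u:\mathcal H\to[0,1]$, modulo null sets, such that $u(A)+u(A^c)=1$ and
$$\kappa u(x):=\int_{[x]}u\,d\mu<\infty$$
for all $x$ (equivalently, for one $x$). Give $H$ the metric $d_1(u,v)=\frac12\int|u-v|\,d\mu$. If $u_x$ is the indicator function of $\{A:x\notin A\}$, then $\kappa u(x)=d_1(u,u_x)$. So $\kappa$ is affine and 1-Lipschitz.

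The *Buneman space* $B$ consists of the $u\in H$ with the following property:

> For each $x\in X$ there is a null set $N_x$ such that no two halfspaces in $([x]\cap\{u>0\})\setminus N_x$ cover $X$.

For finite $X$ this is the Buneman complex, with rescaled coordinates. The *cell* of $u\in B$ is the smallest face of $H$ containing $u$. The cell of $f\in E$ is the smallest face of $\Delta$ containing $f$. For finite $X$ these are the usual cells.

An *octahedral system* is a set $O=\{C_i,C_i^c:0\le i\le3\}\subset\Sigma$ such that every point lies in exactly two of the $C_i$ and all six *parts* $X_{ij}=C_i\cap C_j$ are nonempty.

**Theorem A.**

1. *$\kappa^{-1}(E)=B$ and $\kappa(B)=E$.*
2. *Each octahedral system $O$ determines a cell $Q_O$ of $B$. It is a 4-dimensional box, and $\kappa$ maps it onto a rhombic dodecahedron. Every fibre of $\kappa:B\to E$ is a point or a segment in some $Q_O$.*
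3. *If $u$ lies in the relative interior of the fibre over $f$, then $\kappa$ maps the cell of $u$ onto the cell of $f$. It does so bijectively unless the cell of $u$ is some $Q_O$.*

A point $p$ *separates* $f$ and $g$ if they lie in different components of $E\setminus\{p\}$. A *block* is a maximal set of at least two points, no two of which are separated by a point. In a finite complex these are the usual blocks other than single edges.

The *crossing graph* has the splits of $\Sigma$ as vertices and crossing pairs as edges. We regard a component $\mathcal C$ as a set of halfspaces, call it *trivial* if it is a single split, and put $d_{\mathcal C}(x,y)=\mu(\mathcal C\cap[x|y])$.

**Theorem B.** *The blocks of $E$ correspond bijectively to the nontrivial components $\mathcal C$, and the block of $\mathcal C$ is a translate of $E(d_{\mathcal C})$. If $\mathcal C$ is octahedral, this is a rhombic dodecahedron. Otherwise $\kappa:B(d_{\mathcal C})\to E(d_{\mathcal C})$ is a bijection mapping cells affinely onto cells.*

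Let $n=\sup\{\dim E(Y):Y\subset X\text{ finite}\}$ be the combinatorial dimension. Write $k^*$ for the largest odd integer at most $k$.

**Theorem C.**

1. *If $n<\infty$, then $\kappa$ has a section $s:E\to B$ with*
$$\|f-g\|\le d_1(sf,sg)\le n^*\|f-g\|.$$
*The constant $n^*$ is optimal for every $n$.*
2. *If $n<\infty$, then $E$ has a bi-Lipschitz equivalent CAT(0) metric invariant under all isometries of $X$. If $n=\infty$, then $E$ has no bi-Lipschitz embedding in any CAT(0) space.*

**Theorem D.**

1. *If $d$ is integer-valued, then $B$ is a CAT(0) cube complex up to rescaling its edges. The tight span arises from it by replacing each $Q_O$ by a rhombic dodecahedron.*
2. *Let $X$ be the vertex set of a connected locally finite graph with TSD metric. Then $B$ is locally finite and $E$ is proper. Every group acting geometrically (properly and cocompactly) on $X$ acts geometrically on both $B$ and $E$.*

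Theorems A and B remove finiteness from [HKM]. Theorem C(1) is new for finite spaces as well when $n\ge3$. Theorem D removes from [P] the local rank, stable interval, hyperbolicity and octahedral hypotheses.

### 1.3. Quoted results

- **(F1)** [BD] A finite TSD pseudometric has a unique weakly compatible decomposition. If it is integer-valued, the weights lie in $\frac12\mathbb Z$.
- **(F2)** [DHM1] For a finite weighted weakly compatible split system, $\kappa(B)=E$.
- **(F3)** [DHM2, Theorem 4.1] A weakly compatible family of $k$ pairwise crossing splits of a finite set is octahedral or *strictly circular*. The latter means that there is a partition into nonempty sets $Y_0,\dots,Y_{2k-1}$ such that the splits have sides $A_i=Y_i\cup\dots\cup Y_{i+k-1}$, $1\le i\le k$.
- **(F4)** [D; L, §3] $E$ is complete and geodesic, and $\|f-d(x,\cdot)\|=f(x)$ for $f\in E$. There is a 1-Lipschitz map $p_X:\Delta\to E$ with $p_X(f)\le f$. For $Y\subset X$, the space $E(Y)$ embeds isometrically in $E(X)$.
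- **(F5)** [Bo] A complete connected median metric space $(M,\rho)$ of finite rank has a canonical, hence isometry-invariant, CAT(0) metric $\sigma$ with $\lambda\rho\le\sigma\le\rho$ for some $\lambda>0$. The rank is the supremum of those $k$ for which $\{0,1\}^k$ embeds as a median subalgebra.

The definition of $B$ is inspired by the median space of a space with measured walls [CDH]. The cut-point criterion in §3 goes back to [DHKM]. Sections 2–4 apply equally to pseudometrics.

## 2. The measure and Theorem A(1)

**Proof of Proposition 1.** For finite $Y\subset X$, let $\mu_Y$ give each halfspace of $Y$ the weight of its split in the decomposition of $d|_Y$. Restricting a weakly compatible decomposition to a subset gives a weakly compatible decomposition. By (F1), the $\mu_Y$ are therefore consistent.

Every compact open subset of $\mathcal H$ is a union of sets $[P|Y\setminus P]$, with one finite $Y$ and $\emptyset\ne P\subsetneq Y$. So the formula $\mu[P|Y\setminus P]=\mu_Y\{P\}$ defines a finitely additive function on compact open sets. By the Riesz theorem it extends uniquely to a Radon measure.

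The halfspaces of positive $\mu_Y$-weight are exactly the proper nonempty traces on $Y$ of members of $\Sigma$. Hence $\Sigma$ is weakly compatible. Any other measure as in the proposition induces the same $\mu_Y$ by (F1), and so equals $\mu$. ∎

Since $u(A)+u(A^c)=1$, every $u\in H$ satisfies
$$\kappa u(x)+\kappa u(y)-d(x,y)=2\int_{[x,y]}u\,d\mu. \tag{2}$$
In particular $\kappa(H)\subset\Delta$.

**Lemma 2.** $\kappa^{-1}(E)=B$.

*Proof.* Let $\kappa u\in E$ and $x\in X$. By (1) and (2) there are points $y_m$ with $\int_{[x,y_m]}u\,d\mu<2^{-m}$. By Borel–Cantelli, almost every $A\in[x]\cap\{u>0\}$ contains $y_m$ for only finitely many $m$. No two such halfspaces cover $X$, so $u\in B$.

Conversely, let $u\in B$, $x\in X$ and $\varepsilon>0$. Choose a compact set $K\subset(\Sigma\cap[x]\cap\{u>0\})\setminus N_x$ with $\int_{[x]\setminus K}u\,d\mu<\varepsilon$. The open sets $\{(A,A'):y\notin A\cup A'\}$, $y\in X$, cover $K\times K$. Hence some finite set $Y$ is covered by no two members of $K$.

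Suppose that $K$ covers $Y$. A minimal subcover $A_1,\dots,A_m$ has $m\ge3$, and each $A_i$ contains a point $y_i$ lying in no other $A_j$. Then $A_1,A_2,A_3$ violate weak compatibility on $x,y_1,y_2,y_3$.

So some $y$ lies in no member of $K$, and $\int_{[x,y]}u\,d\mu<\varepsilon$. By (1) and (2), $\kappa u\in E$. ∎

Fix $o\in X$ and regard $H$ as a subset of the affine Hilbert space $u_o+L^2(\mu)$. For finite $Y\ni o$ and $v\in H(Y)$, define the *lift* $\hat v\in H$ by $\hat v(A)=v(A\cap Y)$, with the conventions $v(Y)=0$ and $v(\emptyset)=1$. Lifting preserves $d_1$, and $\kappa\hat v|_Y=\kappa v$.

**Lemma 3.** *Let $f\in E$. For each finite $Y\ni o$, let $v_Y\in H(Y)$ satisfy $\kappa v_Y\le f|_Y$. Then the net $(\hat v_Y)$ lies in a weakly compact subset of $H$, and every weak cluster point $u$ satisfies $\kappa u=f$.*

*Proof.* The set $H_x=\{u\in H:\kappa u(x)\le f(x)\}$ is convex. It is norm closed by Fatou's lemma, so it is weakly closed. The set $H_o$ is also bounded, because $\int|u-u_o|^2d\mu\le2\kappa u(o)$. Thus $H_o$ is weakly compact.

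The net lies in $H_o$ and eventually in each $H_x$. Hence $\kappa u\le f$, and minimality of $f$ gives equality. ∎

By (F2) and (F4), we can choose $v_Y$ with $\kappa v_Y=p_Y(f|_Y)$. Lemmas 2 and 3 then prove Theorem A(1).

## 3. Blocks

Call a split $\{Z,Z^c\}$ a *cut at* $p\in E$ if $p(z)+p(y)=d(z,y)$ for all $z\in Z$ and $y\notin Z$. In that case the open sets
$$\{f\in E:f<p\text{ somewhere on }Z\},\qquad\{f\in E:f<p\text{ somewhere on }Z^c\} \tag{3}$$
partition $E\setminus\{p\}$. They are disjoint because $f\in\Delta$, and they cover because $f$ is minimal.

### 3.1. The subspace of a component

Fix a component $\mathcal C$. Crossing is an open condition, so a nontrivial component is open in $\Sigma$. A *class* is a maximal subset of $X$ divided by no split of $\mathcal C$.

Let $S$ be a split of $\Sigma$ outside $\mathcal C$. For each split $T$ of $\mathcal C$, exactly one side of $S$ is disjoint from a side of $T$. This side is the same for crossing $T,T'$, since otherwise a side of $T$ would miss a side of $T'$. So exactly one side of $S$ lies in a class. Call it *outer*, and call the other side *inner*.

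Let $c(x)=c_{\mathcal C}(x)$ be the measure of the set of outer halfspaces containing $x$. Then
$$d(x,y)\le c(x)+d_{\mathcal C}(x,y)+c(y), \tag{4}$$
with equality when $x$ and $y$ lie in different classes. In particular $c$ is finite. We claim that
$$E_{\mathcal C}:=c+E(d_{\mathcal C})=\{f\in E:f\ge c\}.$$

Let $h\in E(d_{\mathcal C})$. Then $c+h\in\Delta$ by (4). The infimum (1) for $h$ can be taken over $y$ outside the class of $x$. This is clear if $h(x)>0$, and otherwise it holds because $h=d_{\mathcal C}(x,\cdot)$. So $c+h\in E$.

Conversely, let $f\in E$ with $f\ge c$. Then $f-c\in\Delta(d_{\mathcal C})$, so $f-c$ dominates some $h\in E(d_{\mathcal C})$. Minimality gives $f=c+h$, proving the claim.

For a class $Z$ and $z\in Z$, put $p_Z=c+d_{\mathcal C}(z,\cdot)\in E_{\mathcal C}$. By (4), $\{Z,Z^c\}$ is a cut at $p_Z$. Let $U_Z$ be the first set in (3) for this cut. Since $p_Z=c$ on $Z$, we have
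$$E\setminus E_{\mathcal C}=\bigcup_ZU_Z,\quad\text{and }p_Z\text{ separates }U_Z\text{ from }E_{\mathcal C}\setminus\{p_Z\}. \tag{5}$$

**Lemma 4.** *If $\mathcal C$ is nontrivial, then $E_{\mathcal C}$ is a block.*

*Proof.* Since $\mu(\mathcal C)>0$, the set $E_{\mathcal C}$ has more than one point. By (5), it suffices to show that $E(d_{\mathcal C})\setminus\{h\}$ is connected for each $h\in E(d_{\mathcal C})$.

The measure of $d_{\mathcal C}$ is $\mu|_{\mathcal C}$. By Theorem A(1), write $h=\kappa u$, and put $\nu=u\,\mu|_{\mathcal C}$. Form a graph $G$ on $\{x:h(x)>0\}$ by joining $x$ and $y$ when $h(x)+h(y)>d_{\mathcal C}(x,y)$.

By (2), the halfspaces in $\mathcal C\cap\operatorname{supp}\nu$ are cliques of $G$, and they cover its vertices. Every split of $\mathcal C$ has a side among them, and sides of crossing splits meet. Hence $G$ is connected.

For an edge $xy$ of $G$, every geodesic from $d_{\mathcal C}(x,\cdot)$ to $d_{\mathcal C}(y,\cdot)$ avoids $h$. Any $g\ne h$ in $E(d_{\mathcal C})$ has $g(x)<h(x)$ for some $x$, and then every geodesic from $g$ to $d_{\mathcal C}(x,\cdot)$ avoids $h$. This proves connectedness. ∎

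### 3.2. There are no other blocks

Fix $x,y$ with $\ell=d(x,y)>0$. For each component meeting $[x|y]$, put
$$I_{\mathcal C}=[\,c_{\mathcal C}(x),\ \ell-c_{\mathcal C}(y)\,].$$

**Lemma 5.** *Any two of these intervals share at most one point, and their union is dense in $[0,\ell]$.*

*Proof.* Put $K=\Sigma\cap[x|y]$. Halfspaces $A,A'\in K$ from different components $\mathcal C,\mathcal C'$ are nested. The inclusion $A\subset A'$ holds exactly when $A$ is outer for $\mathcal C'$, and also exactly when $A'$ is inner for $\mathcal C$. So it depends only on the two components, and it orders the components meeting $K$ linearly.

The left endpoint of $I_{\mathcal C}$ is the mass in $K$ of the lower components, and the length of $I_{\mathcal C}$ is $\mu(K\cap\mathcal C)$. This gives the first assertion.

Suppose that $(a,b)\subset[0,\ell]$, with $a<b$, misses all the intervals. Write $K=L\sqcup R$, where $L$ consists of the halfspaces whose interval lies in $[0,a]$. If $L$ is empty or has a highest component, then $\mu(L)\le a$.

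Otherwise, each $A\in L$ is contained in some $A'\in L$ from a higher component. Choose $z\in A'\setminus A$. The neighbourhood $\{D\in K:z\notin D\}$ of $A$ meets no component above that of $A'$. So $L$ is open in $K$, and each compact subset of $L$ lies at or below one component of $L$. Inner regularity again gives $\mu(L)\le a$.

Symmetrically, $\mu(R)\le\ell-b$. This contradicts $\mu(K)=\ell$. ∎

Now let $f\ne g$ in $E$. Choose $x$ with $g(x)<f(x)$. By (1) there is $y$ with $g(x)+f(y)<\ell=d(x,y)$. Put $J=(g(x),\ell-f(y))$.

If $f,g\in E_{\mathcal C}$, then (4) shows that $\mathcal C$ meets $[x|y]$, and $J\subset I_{\mathcal C}$. By Lemma 5 at most one component has this property. So distinct nontrivial components give distinct blocks.

Next suppose that no point separates $f$ and $g$. If a cut at $p$ divides $x$ from $y$, then $p(x)\notin J$. Otherwise $g(x)<p(x)$ and $f(y)<p(y)$, and $p$ separates $f$ from $g$ by (3).

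The endpoints of each $I_{\mathcal C}$ are such values $p(x)$: take $p=p_Z$, where $Z$ is the class of $x$ or of $y$. If $\mathcal C$ is trivial, every point of $I_{\mathcal C}$ is such a value, because its split is a cut at every point of the segment $E_{\mathcal C}$. By Lemma 5, $J\subset I_{\mathcal C}$ for some nontrivial $\mathcal C$. Thus $g(x)\ge c(x)$ and $f(y)\ge c(y)$.

Suppose that $f$ or $g$ lies in some $U_Z$. Then both lie in $U_Z\cup\{p_Z\}$, so both are at least $p_Z$ outside $Z$. Since $p_Z=c$ on $Z$, in all cases
$$g(x)+f(y)\ge p_Z(x)+p_Z(y)\ge\ell,$$
a contradiction. So $f,g\in E_{\mathcal C}$. By (5), any block containing $f$ and $g$ equals $E_{\mathcal C}$. This proves the first sentence of Theorem B.

## 4. Octahedral systems and fibres

Record the membership of a point in a list of halfspaces by a binary pattern. Weak compatibility says that, for any three halfspaces of $\Sigma$, the patterns that occur contain neither $\{000,110,101,011\}$ nor $\{111,100,010,001\}$.

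Part (3) of the next lemma is [HKM, Theorem 1] when $X$ is finite.

**Lemma 6.**

1. *If all six patterns with two 1s occur for $C_0,\dots,C_3\in\Sigma$, then these halfspaces define an octahedral system.*
2. *Let $A_0,\dots,A_3\in\Sigma$, no two of which cover $X$. Suppose that $x_1,x_2,x_3\in A_0$, and that $x_i\in A_j\iff i\ne j$ for $1\le i,j\le3$. Then the splits of the $A_i$ form an octahedral system.*
3. *If $O$ is octahedral and $A\in\Sigma\setminus O$, then $A$ or $A^c$ lies in a single part of $O$.*

*Proof.* (1) For each triple of the $C_i$, all six nonconstant patterns occur. So neither $000$ nor $111$ occurs, and every point lies in exactly two of the $C_i$.

(2) Put $C_0=A_0$ and $C_i=A_i^c$ for $i\ge1$. The points $x_i$ have patterns $1100$, $1010$, $1001$. Hence $C_1\cap C_2\cap C_3=\emptyset$.

For the triple $(C_0,C_1,C_2)$, the point $x_3$ has pattern $100$. The non-covering hypothesis supplies patterns $01*$, $0{*}1$ and $*11$. If $011$ did not occur, these would be $010$, $001$ and $111$, which together with $100$ is forbidden. So $011$ occurs, necessarily as $0110$. Similarly $0101$ and $0011$ occur. Apply (1).

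(3) A *transversal* consists of one point from each part. View it as the vertex set of an octahedron whose eight faces are the traces of $O$. If $a,a'$ are opposite vertices and $b,e$ are two other vertices, then $O$ induces $ab|a'e$ and $ae|a'b$. So no member of $\Sigma$ induces $aa'|be$. Consequently the trace of any $A\in\Sigma$ is a face or has size $0$, $1$, $5$ or $6$.

Replacing one point of the transversal changes this size by at most one. So the sizes are all $3$, all at most $1$, or all at least $5$. In the first case $A$ is a union of parts and belongs to $O$. In the other cases $A$ or $A^c$ lies in one part. ∎

Thus $O$ is a component, and its classes are its parts. Each halfspace of $O$ is determined within $\Sigma$ by its trace on a transversal. It is therefore isolated in $\Sigma$, and $\alpha_i=\mu\{C_i\}>0$.

Let $Q_O$ be the face of $H$ on which $u$ vanishes at the inner halfspaces of $O$. The coordinates $t_i=\alpha_iu(C_i)$ identify $Q_O$ with $\prod_i[0,\alpha_i]$. For $x\in X_{ij}$ and $\{i,j,k,l\}=\{0,1,2,3\}$,
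$$\kappa u(x)=c_O(x)+t_i+t_j+(\alpha_k-t_k)+(\alpha_l-t_l). \tag{6}$$

The Buneman complex of the four splits alone is the whole box. So (F2) gives $\kappa(Q_O)=E_O$, and $Q_O\subset B$ by Lemma 2. The linear part of (6) has kernel $\mathbb R(1,1,1,1)$. Hence $E_O$ is a three-dimensional zonotope with four generators, any three of them independent. This is a rhombic dodecahedron.

**Lemma 7.** *If $u\in B\setminus Q_O$, then $u$ agrees on $O$ with some $u_x$.*

*Proof.* The function $u$ is positive on a set of inner halfspaces of positive measure. Choose such a halfspace $A$ outside the null sets $N_y$ for the six points $y$ of a transversal. Say $A^c\subset X_{ij}$.

If $C\in O$ contains $X_{ij}$, then $A\cup C=X$ and $A\cap C$ contains a point of the transversal. Since $C$ is an atom, the definition of $B$ forces $u(C)=0$. So $u=u_x$ on $O$ for $x\in X_{ij}$. ∎

**Proof of Theorem A(2).** Suppose that $u\ne v$ in $B$ and $\kappa u=\kappa v$. By Lemma 2, $w=(u+v)/2$ lies in $B$. Consider the nonzero finite signed Radon measure $\eta=(u-v)\mu$. By (2), $\eta[F]=0$ whenever $|F|$ is $1$ or $2$.

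If $\eta[F]$ vanished for all nonempty finite $F$, inclusion–exclusion would make $\eta$ vanish on all compact open sets, giving $\eta=0$. So there is a minimal nonempty $F$ with $\eta[F]\ne0$, and $|F|\ge3$. Inclusion–exclusion now gives
$$\eta[P\,|\,F\setminus P]=(-1)^{|F\setminus P|}\eta[F]\ne0\qquad(\emptyset\ne P\subset F).$$

Take distinct $x_1,x_2,x_3\in F$. We can choose $A_0,\dots,A_3\in\Sigma$ whose traces on $F$ are
$$\{x_1,x_2,x_3\},\quad\{x_2,x_3\},\quad\{x_1,x_3\},\quad\{x_1,x_2\},$$
which satisfy $u(A_i)\ne v(A_i)$, and which avoid the null sets $N_{x_1},N_{x_2},N_{x_3}$ of $w$.

Then $0<w(A_i)<1$. Any two of the $A_i$ share some $x_j$, so no two cover $X$. By Lemma 6(2) they define an octahedral system $O$, and Lemma 7 gives $w\in Q_O$. As $Q_O$ is a face, $u,v\in Q_O$.

By (6), $u-v$ is parallel to the direction $(1,1,1,1)$ of $Q_O$. Three points of one fibre cannot involve two different octahedral systems, since two of the points would then differ on both systems. So the fibre is a segment in $Q_O$. ∎

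**Proof of Theorem A(3).** Since $\kappa$ is affine, it maps the cell of $u$ into the cell of $f$.

Let $g$ lie in the cell of $f$, so that $f=tg+(1-t)g'$ with $g'\in\Delta$ and $0<t<1$. Minimality of $f$ forces $g,g'\in E$. Take preimages $v,v'$. Then $tv+(1-t)v'$ lies in the fibre over $f$, and hence in the cell of $u$. So $v$ lies in that cell, proving surjectivity.

If $\kappa$ is not injective on the cell, two of its points differ on all the halfspaces of some $O$. Then $0<u<1$ on $O$. By Lemma 7, $u$ is interior to $Q_O$. ∎

**End of the proof of Theorem B.** The octahedral case was treated above. An octahedral system in the support of $\mu|_{\mathcal C}$ consists of isolated points of $\Sigma$. It therefore lies in $\mathcal C$, and so equals $\mathcal C$. Thus in every other case $d_{\mathcal C}$ has no octahedral system, and Theorem A gives the assertion. ∎

## 5. The optimal metric comparison

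**Strictly circular cubes.** Let $Y$ be finite, and suppose that $u,v\in H(Y)$ differ only on a strictly circular family $A_1,\dots,A_k$, labelled as in (F3). Put $w_i=\mu_Y\{A_i\}(u-v)(A_i)$. The function $\kappa u-\kappa v$ has a constant value $g_j$ on $Y_j$, where
$$g_j=\sum_{i\le j}w_i-\sum_{i>j}w_i\quad(0\le j\le k),\qquad g_{j+k}=-g_j.$$
So $w_i=(g_i-g_{i-1})/2$. In particular, $\kappa$ maps a cube spanned by these splits bijectively onto an isometric copy of a convex body in $\ell_\infty^k$.

The convex function $\sum_{i=1}^k|g_i-g_{i-1}|/2$ of $(g_0,\dots,g_{k-1})\in[-1,1]^k$ is maximal at a sign vector. There it counts the sign changes in $g_0,\dots,g_k=-g_0$, and this count can be any odd number at most $k$. Hence
$$d_1(u,v)\le k^*\|\kappa u-\kappa v\|, \tag{7}$$
with equality for some $u\ne v$ in the cube.

**A section.** For each octahedral system fix a labelling $C_0,\dots,C_3$, and put
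$$B^0=\{u\in B:\min_i u(C_i)=0\text{ for every }O\}.$$
If $u\in B$ fails this condition for $O$, then $u\in Q_O$ by Lemma 7. Its fibre is then a nondegenerate segment in the direction belonging to $O$. Exactly one point of this segment satisfies the condition for $O$. That point cannot fail it for another system, since the fibre has only one direction. So $\kappa:B^0\to E$ is bijective. Let $s$ be its inverse.

**Proof of Theorem C(1).** The lower bound holds because $\kappa$ is 1-Lipschitz.

Let $Y\subset X$ be finite. By Lemma 6, each octahedral system of $Y$ is the trace of a unique octahedral system of $X$. Give it the inherited labelling.

The set $B^0(Y)$ is a finite union of cubes. The splits spanning such a cube cross pairwise, by the definition of $B$, and they are not octahedral. So they are strictly circular, and there are at most $n$ of them. By (7), the section $s_Y$ is $n^*$-Lipschitz on each member of a finite closed cover of the geodesic space $E(Y)$. It is therefore $n^*$-Lipschitz.

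For $f\in E$, let $u_Y(f)$ be the lift of $s_Y(p_Y(f|_Y))$. Then
$$d_1(u_Y(f),u_Y(g))\le n^*\|f-g\|.$$
By Lemma 3, every weak cluster point of $(u_Y(f))$ lies in the fibre over $f$. Once $Y$ contains a transversal of $O$, we have $\min_i u_Y(f)(C_i)=0$. Evaluation at an atom is weakly continuous, so the cluster point lies in $B^0$.

Thus $u_Y(f)\to sf$ weakly. Closed $L^1$-balls intersect $L^2$ in closed convex sets, so the inequality passes to the limit.

For optimality, take the cycle graph on $2n$ vertices. Its metric is the sum of $n$ strictly circular split metrics. Its Buneman complex is an $n$-cube on which $\kappa$ is injective, and equality is attained in (7). ∎

## 6. CAT(0) metrics

Suppose first that $n=\infty$. By §5 and (F4), $E$ contains convex bodies of $\ell_\infty^k$ for arbitrarily large $k$. So it contains a rescaled copy of every finite metric space, including each Hamming cube $\{0,1\}^m$.

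In a CAT(0) quadrilateral, the squared diagonals sum to at most the squared sides. By Enflo's induction [En], the same inequality holds for the long diagonals and the edges of any image of $\{0,1\}^m$. This forces distortion at least $\sqrt m$, and proves the second assertion of Theorem C(2).

For the rest of this section let $n<\infty$.

**Lemma 8.** *$(B,d_1)$ is a complete geodesic median space of rank at most $\max(n,4)$.*

*Proof.* The space $H$ is complete, and $B=\kappa^{-1}(E)$ is closed in it. If the pointwise median $m(u,v,w)$ is positive at two halfspaces, then one of $u,v,w$ is positive at both. So $B$ is closed under the median of $L^1$, and is a median space.

*Geodesics.* By Menger's theorem, it suffices to find a point strictly between any $u\ne v$. Put $D=\{u>v\}$. If $D\cap[x]$ and $D\setminus[x]$ both have positive measure for some $x$, take $m(u,v,u_x)$.

Otherwise $\mu|_D$ is supported on a single halfspace, so $u$ and $v$ differ on only one split. On each $[x]$, the positive set of $(u+v)/2$ then agrees almost everywhere with that of $u$ or of $v$. So $(u+v)/2\in B$.

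*Crossing families.* Suppose that $k\ge5$ splits of $\Sigma$ cross pairwise. By (F3), they are strictly circular on some set $Y$ of $2k$ points. Assign the values $1,\frac12,0$ to the halfspaces of $Y$ of size less than, equal to, and greater than $k$, respectively. This defines a point of $B(Y)$ whose cell contains a cube spanned by our $k$ splits. By §5, $k\le n$.

*Rank.* Let $(u_I)_{I\in\{0,1\}^k}$ be an embedded median cube in $B$. For almost every $A$, the map $I\mapsto u_I(A)$ is a median morphism to $\mathbb R$. Its proper nonempty superlevel sets are nested coordinate halfcubes, so it depends on at most one coordinate.

Choose a compact set $K_i\subset\Sigma$ of positive measure on which this map depends only on coordinate $i$ and is strictly increasing in it. The sets $K_i$ and their images under complementation are $2k$ disjoint compact sets. So there is a finite $Y$ on which members of different sets have different traces.

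Choose $A_i\in K_i$ such that $A_i$ and $A_i^c$ avoid the null sets $N_y$ of all the $u_I$, for all $y\in Y$. Let $A\in\{A_i,A_i^c\}$ and $A'\in\{A_j,A_j^c\}$, where $i\ne j$. Some $u_I$ is positive at both. If they covered $X$, they would share a point of $Y$, because their traces are not complementary. This contradicts $u_I\in B$. So the $k$ splits cross pairwise, and $k\le\max(n,4)$. ∎

**Proof of the first assertion of Theorem C(2).** By (F5), $B$ has an invariant CAT(0) metric $\sigma$ with $\lambda d_1\le\sigma\le d_1$.

Let $\pi_O:B\to Q_O$ be the continuous retraction that keeps the four coordinates of $O$. By Lemma 7, $B$ is the union of $Q_O$ and six disjoint closed sets $\pi_O^{-1}(q)$, where $q$ ranges over the points $\pi_O(u_x)$. Each of these sets meets $Q_O$ only in $q$. Every other box $Q_{O'}$ lies in one of them, since $\pi_O$ is constant on it.

By induction, a finite set $\mathcal F$ of octahedral systems decomposes $B$ into finitely many closed pieces, glued at single points in a tree-like pattern. The boxes $Q_O$, $O\in\mathcal F$, are among the pieces. Since $\sigma$ is geodesic, the pieces are $\sigma$-convex, and $\sigma(u,v)$ is the sum of the distances travelled within successive pieces.

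On $Q_O$ define the pseudometric
$$e_O(u,v)=\lambda\min_{a\in\mathbb R}\|t(u)-t(v)-a(1,1,1,1)\|_2.$$
Its metric quotient is a Euclidean convex polytope, and $e_O\le\lambda d_1\le\sigma$. Let $\tau_{\mathcal F}$ be the pseudometric obtained by replacing $\sigma$ with $e_O$ on each $Q_O$, $O\in\mathcal F$. Its metric quotient is CAT(0) by the gluing theorem [BH, II.11.1]. The pseudometrics $\tau_{\mathcal F}$ decrease as $\mathcal F$ grows. Let $\tau$ be their limit.

On $Q_O$, formula (6) gives $\|\kappa u-\kappa v\|\le2e_O(u,v)/\lambda$. On the other pieces, $\|\kappa u-\kappa v\|\le\sigma(u,v)/\lambda$. Summing over pieces gives $\tau(u,v)\ge\frac\lambda2\|\kappa u-\kappa v\|$.

By Theorem A(2), $\tau$ vanishes on the fibres of $\kappa$, so it descends to $E$. Since $\tau\le d_1$, Theorem C(1) gives
$$\tfrac\lambda2\|f-g\|\le\tau(f,g)\le n^*\|f-g\|.$$

In particular $(E,\tau)$ is complete. The CAT(0) four-point condition passes to pointwise limits. Midpoints for $\tau_{\mathcal F}$ give approximate midpoints for $\tau$, because $\tau\le\tau_{\mathcal F}$. So $(E,\tau)$ is CAT(0) by [BH, II.1.11].

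Finally, isometries of $X$ preserve $\mu$, and hence $d_1$ and $\sigma$. They permute the pairs $(Q_O,e_O)$, which do not depend on the labellings. So they preserve $\tau$. ∎

## 7. Integer metrics and groups

**Proof of Theorem D(1).** By (F1), $\mu$ takes values in $\frac12\mathbb Z$ on compact open sets. So every neighbourhood of a point of $\Sigma$ has mass at least $\frac12$, and $\Sigma\cap[x|y]$ has at most $2d(x,y)$ members. Thus $\Sigma$ is discrete, and each of its members has mass at least $\frac12$.

Let $u\in B$. The splits of $\Sigma$ on which $0<u<1$ cross pairwise. We claim that there are finitely many. Take two of them, $S_1$ and $S_2$, and choose a point in each of the four quadrants they determine.

Suppose that a third split $T$ has these four points on one side. Its other side meets both sides of $S_1$ and both sides of $S_2$, so it contains points in two opposite quadrants. These two points and the chosen points of the other two quadrants violate weak compatibility. So $T$ divides the four chosen points. Only finitely many splits of $\Sigma$ do so, which proves the claim.

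Hence every cell of $B$ is a finite-dimensional box. A vertex $u$ selects from each split the side on which $u=0$. The vertices of $B$ are exactly the selections whose sides meet pairwise and which differ from $u_o$ on finitely many splits. A cube lies in $B$ exactly when its vertices do, since the condition defining $B$ concerns pairs of halfspaces.

This is Sageev's CAT(0) cube complex of the space with walls $(X,\Sigma)$; see [S, CN]. The description of $E$ follows from Theorem A. ∎

Now let $X$ be the vertex set of a connected locally finite TSD graph. For any three vertices,
$$\mu[y\,|\,x,z]=\tfrac12\bigl(d(x,y)+d(y,z)-d(x,z)\bigr). \tag{8}$$
It follows that the halfspaces in $\Sigma$ are convex, and so induce connected subgraphs.

**Lemma 9.** *For each $x\in X$, there are only finitely many vertices $u$ of $B$ for which $\kappa u$ attains its minimum at $x$.*

*Proof.* Let $W$ be the ball of radius $2$ about $x$. Let $\mathcal N$ be the finite set of halfspaces in $\Sigma$ that meet $W$ and omit $x$. Choose a finite set $Y\supset W$ meeting every nonempty intersection of two members of $\mathcal N$.

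Let $u$ be as in the statement, and let $D\in\Sigma$ satisfy $u(D)=0$ and $x\notin D$. We show that $D$ meets $Y$. This suffices, because $u$ can then differ from $u_x$ only on the finitely many splits dividing $Y$. We may assume that $D\cap W=\emptyset$.

Let $y,z\in D$ be equal or adjacent, with $d(x,y)\le d(x,z)$. Let $q$ be the vertex at distance $2$ from $x$ on a geodesic to $y$. The set $\Sigma\cap[q|x]$ is contained in $\mathcal N$ and has mass $2$. By convexity, all its members contain $y$. Moreover:

- Its members with $u=0$ have mass at most $1$, since $0\le\kappa u(q)-\kappa u(x)=\int_{[q|x]}(2u-1)\,d\mu$.
- Its members omitting $z$ have mass at most $\frac12$, by (8).

So some $N\in\mathcal N$ contains $y$ and $z$ and has $u(N)=1$. The selected sides $N^c$ and $D$ meet, so $D\not\subset N$.

Thus the traces $N\cap D\ne D$, with $N\in\mathcal N$, cover all vertices and edges of the connected graph $D$. Take a maximal such trace $N\cap D$. An edge of $D$ leaving it lies in another such trace $N'\cap D$. Then $N\cap N'\ne\emptyset$, and there is $a\in(D\cap N')\setminus N$. By maximality there is also $b\in(D\cap N)\setminus N'$.

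If there were $e\in(N\cap N')\setminus D$, then $D,N,N'$ would induce $ab|ex$, $be|ax$ and $ae|bx$. This is forbidden. Hence $N\cap N'\subset D$, and $D$ meets $Y$. ∎

**Proof of Theorem D(2).** For a vertex $u$ of $B$, the function $\kappa u$ takes values in $\frac12\mathbb Z_{\ge0}$, so it attains its minimum at some $x$. If $d_1(u,u_o)\le R$, then
$$d(o,x)\le\kappa u(o)+\kappa u(x)\le2R.$$
By Lemma 9, each ball of $B$ contains finitely many vertices.

Every split divides some edge of the graph, so the edges of $B$ have length at most $1$. Hence $B$ is locally finite. On each cube, the distance to $u_o$ attains its minimum at a vertex. So balls meet finitely many cubes, and $B$ is proper. The map $\kappa$ sends each closed ball about $u_o$ onto the closed ball of the same radius about $d(o,\cdot)$. Thus $E$ is proper too.

Let $\Gamma$ act geometrically on $X$. It acts properly on $B$ and $E$, since both contain $X$ isometrically and equivariantly. It has finitely many orbits on $X$, and therefore, by Lemma 9, finitely many orbits on the vertices of $B$. By local finiteness it acts cocompactly on $B$, and hence also on $E=\kappa(B)$. ∎

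## References

[BC] H.-J. Bandelt, V. Chepoi, Cellular bipartite graphs, *European J. Combin.* 17 (1996).

[BD] H.-J. Bandelt, A. Dress, A canonical decomposition theory for metrics on a finite set, *Adv. Math.* 92 (1992).

[Bo] B. H. Bowditch, Some properties of median metric spaces, *Groups Geom. Dyn.* 10 (2016), 279–317.

[BH] M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[CDH] I. Chatterji, C. Druţu, F. Haglund, Kazhdan and Haagerup properties from the median viewpoint, *Adv. Math.* 225 (2010).

[CN] I. Chatterji, G. Niblo, From wall spaces to CAT(0) cube complexes, *Internat. J. Algebra Comput.* 15 (2005).

[CF] V. Chepoi, B. Fichet, A note on circular decomposable metrics, *Geom. Dedicata* 69 (1998).

[D] A. Dress, Trees, tight extensions of metric spaces, and the cohomological dimension of certain groups, *Adv. Math.* 53 (1984).

[DHKM] A. Dress, K. T. Huber, J. Koolen, V. Moulton, Cut points in metric spaces, *Appl. Math. Lett.* 21 (2008).

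[DHM1] A. Dress, K. T. Huber, V. Moulton, A comparison between two distinct continuous models in projective cluster theory: the median and the tight-span construction, *Ann. Comb.* 2 (1998).

[DHM2] A. Dress, K. T. Huber, V. Moulton, An exceptional split geometry, *Ann. Comb.* 4 (2000).

[DHM3] A. Dress, K. T. Huber, V. Moulton, Totally split-decomposable metrics of combinatorial dimension two, *Ann. Comb.* 5 (2001).

[DHM4] A. Dress, K. T. Huber, V. Moulton, An explicit computation of the injective hull of certain finite metric spaces in terms of their associated Buneman complex, *Adv. Math.* 168 (2002).

[En] P. Enflo, On the nonexistence of uniform homeomorphisms between $L_p$-spaces, *Ark. Mat.* 8 (1969).

[HKM] K. T. Huber, J. Koolen, V. Moulton, The polytopal structure of the tight-span of a totally split-decomposable metric, *Discrete Math.* 342 (2019), 868–878; arXiv:1804.01821.

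[L] U. Lang, Injective hulls of certain discrete metric spaces and groups, *J. Topol. Anal.* 5 (2013).

[LMWWZ] S. Lim, F. Mémoli, Z. Wan, Q. Wang, L. Zhou, Some results about the tight span of spheres, arXiv:2112.12646.

[P] M. Pavón, Injective hulls of infinite totally split-decomposable metric spaces, arXiv:1505.07807.

[S] M. Sageev, Ends of group pairs and non-positively curved cube complexes, *Proc. London Math. Soc.* 71 (1995).
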